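\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of universality\\ for generalized Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Yau and Yin proved that the energy-averaged bulk correlation functions of generalized Wigner matrices are universal for all entry distributions with subexponential decay, including Bernoulli distributions. We give a short, self-contained proof that uses neither Dyson Brownian motion nor loop equations. The Pr\'ekopa--Leindler inequality shows that averaged local statistics of the GOE and GUE are exponentially concentrated. A shift of a Gaussian measure transfers this concentration to matrices with a small Gaussian component. We also reprove the strong local semicircle law of the same authors, band matrices included, with their expansion of high moments replaced by one application of Cauchy's estimate.
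\end{abstract}

{\bf AMS Subject Classification:} 15B52, 60B20

\medskip

{\it Keywords:} Wigner matrix, bulk universality, local semicircle law, Pr\'ekopa--Leindler inequality.

\section{Introduction}

The local eigenvalue statistics in the bulk of a large random matrix with independent entries depend only on its symmetry class. For generalized Wigner matrices with arbitrary subexponential entries this is the main theorem of Erd\H os, Yau and Yin \cite{EYY2}. Their proof, like most later ones, has three parts:
\begin{enumerate}
\item A local semicircle law, strong enough to locate the eigenvalues.
\item Universality after a small Gaussian component is added.
\item Removal of that component by comparing moments.
\end{enumerate}
The work lies in the first two. The first rests on a cancellation among the error terms of the self-consistent equation, known as fluctuation averaging. The second is an analysis of the relaxation of Dyson Brownian motion. In this paper we replace each of them by a short direct argument.

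For the second part, let $V$ be a GOE or GUE matrix. The law of the spectrum of $\sqrt{1-t}\,H+\sqrt t\,V$, given $H$, depends only on the vector $x$ of eigenvalues of $H$. Replacing $x$ by the spectrum $y$ of an independent copy of $V$ shifts a Gaussian measure, at a cost $\exp(N|x-y|^2/t)$, and it produces exactly the Gaussian ensemble. If $|x-y|^2/t\le N^{-c}$, the cost is $\exp(N^{1-c})$. On the other hand, by convexity of the log-gas energy, a deviation of an averaged local statistic has probability about $\exp(-N)$ in the Gaussian ensemble. So the deviation remains unlikely after the shift.

For the first part, let $G=(H-z)^{-1}$, and let $G^{(i)}$ be the resolvent with the $i$-th row and column of $H$ removed. Then
\[
\tr G-\tr G^{(i)}=\partial_z\log G_{ii}.
\]
By Cauchy's estimate, any bound on the fluctuation of $G_{ii}$ also bounds the influence of the $i$-th row on $\tr G$. This closes the estimate for all moments of $\tr G$ without removing a second row.

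Apart from standard linear algebra and complex analysis, we use four published results: the inequalities of Burkholder and of Pr\'ekopa--Leindler, the formula for the GOE/GUE eigenvalue density, and an upper bound on the GOE/GUE correlation functions. The last serves only to pass from smooth to continuous test functions. No local law, rigidity estimate, norm bound or comparison theorem is quoted.

\section{Main results}

Let $H=(h_{ij})$ be an $N\times N$ real symmetric ($\beta=1$) or complex hermitian ($\beta=2$) matrix whose entries $h_{ij}$, $i\le j$, are independent and centered. Put $s_{ij}=\E|h_{ij}|^2$ and $S=(s_{ij})$. We assume that
\[
\sum_j s_{ij}=1\quad\text{for all } i,\qquad\text{and set}\qquad M:=\frac1{\max_{ij}s_{ij}}\le N .
\]
We also assume subexponential decay, $\P(|h_{ij}|>x^\alpha\sqrt{s_{ij}})\le Ce^{-x}$ for $x>0$. We use it only through its consequence
\begin{equation}\label{mom}
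\|h_{ij}\|_p\le C_0\,p^{\alpha}\sqrt{s_{ij}},\qquad p\ge1,
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm and we may take $\alpha\ge1$. A parameter $A$ distinguishes two classes of variances, with constants $c_0,\delta_->0$.
\begin{itemize}
\item {\it Generalized Wigner matrices} ($A=1$): $c_0\le Ns_{ij}\le 1/c_0$ for all $i,j$.
\item {\it Universal Wigner matrices} ($A=2$): $\mathrm{Spec}(S)\subset[-1+\delta_-,1]$. This class includes the band matrices of \cite{EYY2}.
\end{itemize}

Throughout, $N$ is large, and $c,C$ denote positive constants depending only on the fixed parameters. An event holds {\it with very high probability} if its complement has probability at most $\exp(-c(\log N)^2)$. We write
\[
\ell:=(\log N)^{8\alpha+9}.
\]
For $z=E+\ii\eta$ with $\eta>0$, let $\kappa=\big||E|-2\big|$, $G=(H-z)^{-1}$ and $m_N=N^{-1}\tr G$. Let $m=m(z)$ be the Stieltjes transform of the semicircle density $\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$.

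\begin{theorem}[Local semicircle law]\label{thm:lsc}
There are constants $C_1,C_2$, depending only on $\alpha$, such that the following holds with very high probability. For all $z$ with $|E|\le5$, $0<\eta\le10$ and $\sqrt{M\eta}\ge(\log N)^{C_1}(\kappa+\eta)^{\frac14-A}$,
\begin{gather*}
|m_N-m|\le\frac{(\log N)^{C_2}}{M\eta\,(\kappa+\eta)^A},\\
\max_i|G_{ii}-m|\le\frac{(\log N)^{C_2}}{\sqrt{M\eta}}(\kappa+\eta)^{\frac14-\frac A2},\qquad
\max_{i\ne j}|G_{ij}|\le\frac{(\log N)^{C_2}}{\sqrt{M\eta}}(\kappa+\eta)^{\frac14}.
\end{gather*}
\end{theorem}

This contains \cite[Theorem 2.1]{EYY2}, where the first bound has $N^\varepsilon$ in place of the logarithm.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$. The correlation function $p^{(k)}_N$ is the $k$-th marginal of their symmetrized law, understood as a measure if there is no density. Let $p^{(k)}_{G,N}$ be the same object for the GOE if $\beta=1$ and for the GUE if $\beta=2$.

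\begin{theorem}[Universality]\label{thm:univ}
Let $H$ be a generalized Wigner matrix. If $\beta=2$, assume that $\E h_{ij}^2=0$ for $i\ne j$; this holds when the real and imaginary parts are i.i.d. Fix $|E|<2$, $k\ge1$ and a continuous, compactly supported $O:\R^k\to\R$. If $N^{-1/100}\le b=b_N\le(2-|E|)/2$, then
\begin{equation}\label{univ}
\lim_{N\to\infty}\frac1{2b}\int_{E-b}^{E+b}\rd E'\int_{\R^k}\rd u\,\frac{O(u)}{\varrho(E)^k}
\big(p_N^{(k)}-p_{G,N}^{(k)}\big)\Big(E'+\frac{u_1}{N\varrho(E)},\dots,E'+\frac{u_k}{N\varrho(E)}\Big)=0 .
\end{equation}
\end{theorem}

Taking $b$ fixed and then letting $b\to0$ gives \cite[Theorem 2.2]{EYY2}, in both symmetry classes.

\medskip\noindent
{\bf Remark.} The average over $E'$ is essential to our method. Universality at a fixed energy is a stronger statement, known from \cite{BEYY,LSY}, and we do not reprove it.

\medskip

We close this section with the related work and the sources of the ideas used below. Universality for hermitian matrices with a Gaussian component goes back to Johansson \cite{J}, who used explicit formulas. The three-part scheme was introduced in \cite{EPRSY}. It reached the symmetric class through the local relaxation flow \cite{ESY}, and general variances in \cite{EYY1,EYY2}; the book \cite{EY} gives a streamlined account. Later treatments of the second part couple two Dyson Brownian motions and study a parabolic equation \cite{BEYY,LSY,B}. Bourgade and Huang \cite{BH} recently found a route without dynamics, by proving that the limiting point process is the only solution of its loop equations; see also Riabov \cite{R}. Their results reach much further than Theorem \ref{thm:univ}. They require a uniqueness theorem for a system of partial differential equations, and a local law to verify the loop equations.

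That the log-gas energy is strongly convex in the gaps is the key observation of \cite{ESY}; for static uses of it see \cite{EHL,Bo}. Deriving concentration from the Pr\'ekopa--Leindler inequality is due to Maurey \cite{Ma}; see also \cite{BL}. Boursier, Chafa\"\i\ and Labb\'e \cite{BCL} bounded distances between eigenvalue laws by Gaussian computations on matrices, in their study of cutoff. Weighing such a distance against a large deviation bound is familiar from hydrodynamic limits \cite{Y}. The combination of these ideas in Steps 1 and 2 of Section \ref{sec:univ} appears to be new. Step 3 is the Lindeberg comparison of \cite{TV,EYY1}, with an explicit matching ensemble.

Section \ref{sec:weak} is a condensed form of the argument of \cite{EYY1,EYY2}. Fluctuation averaging has been simplified in \cite{EKYY,BK}, and can be replaced by cumulant expansions \cite{HKR}. The closest precedent for Section \ref{sec:strong} is the Stein-type moment estimate of G\"otze, Naumov and Tikhomirov \cite{GNT} for matrices with equal variances. Cauchy's estimate makes such an argument short and independent of the variance profile.

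\section{Proof of universality}\label{sec:univ}

Define $\gamma_j\in[-2,2]$ by $\int_{-2}^{\gamma_j}\varrho=j/N$, and put $L:=\ell^{15}$. From the local law we need only the following facts. They are proved in Sections \ref{sec:weak}--\ref{sec:loc}, independently of this section.

\begin{proposition}\label{prop:input}
Let $H$ be a generalized Wigner matrix and $J\subset(-2,2)$ a compact interval. With very high probability,
\begin{gather}
\max_{i,j}|G_{ij}(E'+\ii L/N)|\le2\quad\text{for all }E'\in J,\label{bounded}\\
\sum_j(\lambda_j-\gamma_j)^2\le N^{-1/12}.\label{location}
\end{gather}
The constants depend only on $\alpha,C_0,c_0$ and $J$.
\end{proposition}

Let $V$ be the GOE or GUE matrix with density proportional to $\exp(-\frac14\beta N_\beta\tr V^2)$, where $N_1=N+1$ and $N_2=N$. With this normalization $V$ is itself a generalized Wigner matrix. Its ordered eigenvalues have the law $\mu\propto e^{-\cH(x)}\rd x$ on the convex set $\cW=\{x_1<\dots<x_N\}$, where \cite[Theorem 2.5.2]{AGZ}
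\[
\cH(x)=\frac{\beta N_\beta}4|x|^2-\beta\sum_{i<j}\log(x_j-x_i).
\]

Let $I=[E-b,E+b]$, and let $J$ be the interval with center $E$ and radius $\frac34(2-|E|)$. Fix smooth real functions $f_1,\dots,f_k$ supported in $[-R,R]$, and define
\[
\Phi(x):=\int_I\ \prod_{l=1}^k\Big(\sum_jf_l\big(N(x_j-E')\big)\Big)\rd E'.
\]
For a matrix $X$ we write $\Phi(X)$ for the value of $\Phi$ at its spectrum. Note that $|\Phi|\le CN^k$. In Steps 1--3 we prove
\begin{equation}\label{goal}
|\E\Phi(H)-\E\Phi(V)|\le N^{-1/60},
\end{equation}
and then we deduce the theorem. We will use the set
\[
\cG:=\big\{x\in\cW:\ \#\{j:|x_j-E'|\le1/N\}\le4L\ \text{ for all }E'\in J\big\}.
\]
Each eigenvalue within $L/N$ of $E'$ contributes at least $1/(2L)$ to $\im m_N(E'+\ii L/N)$. So a simple spectrum satisfying \eqref{bounded} lies in $\cG$.

\subsection*{Step 1. Concentration for the Gaussian ensemble}

For $x,y\in\cW$ put $a_{ij}=N(x_j-x_i)$ and $a'_{ij}=N(y_j-y_i)$, so that $a_{ij}a'_{ij}>0$ for $i\ne j$. The convexity of $\cH$ is measured by
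\[
\Delta(x,y):=\cH(x)+\cH(y)-2\cH\Big(\frac{x+y}2\Big)=\frac{\beta N_\beta}8|x-y|^2+\frac\beta2\sum_id_i,
\]
where
\[
d_i:=\sum_{j\ne i}\log\Big(1+\frac{(a_{ij}-a'_{ij})^2}{4a_{ij}a'_{ij}}\Big).
\]

\begin{lemma}\label{lem:det}
If $x,y\in\cG$ and $\Delta(x,y)\le N^{24/25}$, then $|\Phi(x)-\Phi(y)|\le\delta$, where $\delta:=CL^kN^{-1/50}$.
\end{lemma}

\begin{proof}
Substitute $E'=x_i-u/N$ in the $i$-th term of the first factor of $\Phi$. This gives
\[
\Phi(x)=\int_{-R}^R\rd u\,f_1(u)\,\frac1N\sum_i{\bf 1}(x_i-u/N\in I)\prod_{l=2}^k\sum_jf_l(u+a_{ij}),
\]
and likewise for $y$. Fix $u$. When the indicator equals one, each sum over $j$ has at most $CL$ nonzero terms.

Suppose first that the $i$-th indicator equals one for both $x$ and $y$. The difference $f_l(u+a_{ij})-f_l(u+a'_{ij})$ is nonzero for at most $CL$ indices $j$. For these, $\min(|a_{ij}|,|a'_{ij}|)\le2R$, so $a_{ij}a'_{ij}\le2R(2R+|a_{ij}-a'_{ij}|)$ and hence $d_i\ge c\min(1,|a_{ij}-a_{ij}'|)^2$. The difference is therefore at most $C\sqrt{d_i}$, and the two products over $l$ differ by at most $CL^{k-1}\sqrt{d_i}$.

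Suppose next that exactly one of the two indicators equals one. Then either $|x_i-y_i|>N^{-1/3}$, or $x_i$ is within $2N^{-1/3}$ of an endpoint of $I$. The first happens for at most $CN^{2/3}$ indices, since $|x-y|^2\le8\Delta/N\le 8$. The second happens for at most $CLN^{2/3}$ indices, since $x\in\cG$. Each such index contributes at most $CL^{k-1}/N$.

By the Schwarz inequality, the total is at most $CL^{k-1}(\Delta/N)^{1/2}+CL^kN^{-1/3}$.
\end{proof}

The Pr\'ekopa--Leindler inequality (see \cite{BL}) states that if $f,g,h\ge0$ are measurable on $\R^N$ and $h(\frac{x+y}2)^2\ge f(x)g(y)$ for all $x,y$, then $(\int h)^2\ge\int f\int g$. Let $B_1,B_2\subset\cW$ be Borel sets with $\Delta\ge D$ on $B_1\times B_2$. The choice $f={\bf 1}_{B_1}e^{-\cH}$, $g={\bf 1}_{B_2}e^{-\cH}$, $h={\bf 1}_\cW e^{-\cH-D/2}$ gives
\begin{equation}\label{PL}
\mu(B_1)\mu(B_2)\le e^{-D}.
\end{equation}
Let $\Phi_0$ be a median of $\Phi$ under $\mu$. By Proposition \ref{prop:input} for $V$, the set $B_1=\cG\cap\{\Phi\le\Phi_0\}$ has measure at least $1/3$. By Lemma \ref{lem:det}, we may apply \eqref{PL} with $B_2=\cG\cap\{\Phi>\Phi_0+\delta\}$ and $D=N^{24/25}$. The lower tail is treated in the same way, and we obtain
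\begin{equation}\label{conc}
\mu(B)\le6\exp(-N^{24/25}),\qquad B:=\cG\cap\{|\Phi-\Phi_0|>\delta\}.
\end{equation}

\subsection*{Step 2. Universality for Gaussian divisible ensembles}

\begin{lemma}\label{lem:div}
Let $H^\circ$ be a generalized Wigner matrix of the same symmetry class as $V$ and independent of it. Let $t=N^{-1/24}$ and $H'=\sqrt{1-t}\,H^\circ+\sqrt t\,V$. Then $|\E\Phi(H')-\E\Phi(V)|\le3\delta$.
\end{lemma}

\begin{proof}
For $x\in\R^N$, let $P_x$ be the law of the spectrum of $\sqrt{1-t}\,\diag(x)+\sqrt t\,V$. Since $V$ is invariant under conjugation, $P_x$ is the conditional law of the spectrum of $H'$ given that $H^\circ$ has spectrum $x$. Taking for $H^\circ$ an independent copy of $V$ shows that $\mu=\int P_y\,\mu(\rd y)$.

If two Gaussian measures on a Euclidean space have covariance $\sigma^2\,\mathrm{Id}$ and their means differ by $w$, then the density of one with respect to the other has second moment $\exp(|w|^2/\sigma^2)$. We apply this to matrices with the Hilbert--Schmidt norm, where $\sigma^2=2t/(\beta N_\beta)\ge t/N$. The Schwarz inequality gives
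\begin{equation}\label{shift}
P_x(B)^2\le P_y(B)\exp\big(N|x-y|^2/t\big).
\end{equation}
Let $\cR=\{x:|x-\gamma|^2\le N^{-1/12}\}$. By \eqref{location} for $V$, we have $\mu(\cR)\ge1/2$. Fix $x\in\cR$ and average \eqref{shift} over $y\in\cR$ with respect to $\mu$. By \eqref{conc} and $23/24<24/25$,
\[
P_x(B)^2\le2\mu(B)\exp(4N^{23/24})\le\exp\big(-\tfrac12N^{24/25}\big).
\]
With very high probability, the spectrum of $H^\circ$ lies in $\cR$ by \eqref{location}, so that of $H'$ lies outside $B$. The matrix $H'$ is a generalized Wigner matrix with almost surely simple spectrum, so by \eqref{bounded} its spectrum also lies in $\cG$ with very high probability. Hence $|\Phi(H')-\Phi_0|\le\delta$ with very high probability, and the same is true of $V$. Since $|\Phi|\le CN^k$, the lemma follows.
\end{proof}

\subsection*{Step 3. Comparison}

We construct $H^\circ$ by deleting a few entries of $H$ at random. Let $\tau_{ij}=t\,\E|V_{ij}|^2/s_{ij}\le Ct$. Let $\xi_{ij}=\xi_{ji}\in\{0,1\}$ have mean $(1-\tau_{ij})^3$, with $H$, $V$ and all $\xi_{ij}$, $i\le j$, independent. Put
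\[
h^\circ_{ij}=\frac{\xi_{ij}h_{ij}}{(1-\tau_{ij})\sqrt{1-t}},\qquad\text{so that}\qquad h'_{ij}=\frac{\xi_{ij}h_{ij}}{1-\tau_{ij}}+\sqrt t\,V_{ij}.
\]
The variance of $h^\circ_{ij}$ is $(s_{ij}-t\,\E|V_{ij}|^2)/(1-t)$, so $H^\circ$ is a generalized Wigner matrix.

Let $Q$ be a monomial of degree $n$ in the real and imaginary parts of an entry. The first summand of $h'_{ij}$ has $Q$-moment $(1-\tau_{ij})^{3-n}\E Q(h_{ij})$. The second is a centered Gaussian whose covariance is $\tau_{ij}$ times that of $h_{ij}$; here we use $\E h_{ij}^2=0$ when $\beta=2$ and $i\ne j$. Therefore
\begin{equation}\label{match}
\E Q(h'_{ij})-\E Q(h_{ij})=\begin{cases}0,&n\le3,\\ O(tN^{-2}),&n=4.\end{cases}
\end{equation}

\begin{lemma}\label{lem:comp}
We have $|\E\Phi(H)-\E\Phi(H')|\le CL^{k+5}(t+N^{-1/2})$.
\end{lemma}

\begin{proof}
We first bound the derivatives of $\Phi$. For a hermitian matrix $X$ with resolvent $G$, let $\Gamma(z)=\max_{ij}|G_{ij}(z)|$. The Ward identity
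\begin{equation}\label{ward}
\sum_j|G_{ij}|^2=\sum_j|G_{ji}|^2=\frac{\im G_{ii}}\eta
\end{equation}
gives $|(G^2)_{ij}|\le\Gamma/\eta$. Since $\partial_zG=G^2$, it follows that $\eta\Gamma$ is nondecreasing in $\eta$ (as in \cite{BK}). Call $X$ {\it good} if $\Gamma(E'+\ii L/N)\le4$ for all $E'\in J$. For good $X$,
\begin{equation}\label{Gamma}
\Gamma(E'+w/N)\le4L/|\im w|\qquad(E'\in I,\ |\re w|\le R,\ 0<|\im w|\le1).
\end{equation}
For every $X$ the same bound holds with $N$ in place of $4L$.

Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to one near $0$. Put $\tilde f_l(u+\ii y)=\chi(y)\sum_{n=0}^6f_l^{(n)}(u)(\ii y)^n/n!$, so that $|\bar\partial\tilde f_l(w)|\le C|\im w|^6$. By the Cauchy--Pompeiu formula,
\[
\tr f_l\big(N(X-E')\big)=\frac1\pi\int\bar\partial\tilde f_l(w)\,\frac1N\tr G(E'+w/N)\,\rd^2w .
\]
A derivative of order $n\ge1$ of $\tr G$ in the real and imaginary parts of an entry is a sum of boundedly many terms. Each term is a product of one entry of $G^2$ and $n-1$ entries of $G$. So, for $0\le n\le5$, the derivative of $N^{-1}\tr G(E'+w/N)$ is at most $C(L/|\im w|)^{n+1}$ by \eqref{Gamma}. Thus the derivatives of $\Phi$ of order at most five are $O(L^{k+5})$ at good matrices and $O(N^{k+5})$ everywhere.

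Now replace the entries of $H$ by those of $H'$, one symmetric pair at a time. All intermediate matrices are generalized Wigner matrices with uniform constants. Write two consecutive ones as $X(h_{ij})$ and $X(h'_{ij})$, where $X(\zeta)$ has $(i,j)$ entry $\zeta$. With very high probability, $X(h_{ij})$ satisfies \eqref{bounded} and $|h_{ij}|,|h'_{ij}|\le N^{-1/3}$. On this event every $X(\zeta)$ with $|\zeta|\le N^{-1/3}$ is good, because the resolvent identity gives $\Gamma\le2+CN^{-1/3}\Gamma$ for it.

Expand $\Phi(X(h_{ij}))$ and $\Phi(X(h'_{ij}))$ to fourth order around $\zeta=0$. The Taylor coefficients are independent of $h_{ij}$ and $h'_{ij}$, and their expectations are $O(L^{k+5})$. The remainders have expectation $O(L^{k+5}N^{-5/2})$. In both estimates the exceptional event is negligible by the deterministic bound $O(N^{k+5})$ and \eqref{mom}. By \eqref{match}, one replacement changes $\E\Phi$ by $O(L^{k+5}(tN^{-2}+N^{-5/2}))$, and there are at most $N^2$ replacements.
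\end{proof}

Lemmas \ref{lem:div} and \ref{lem:comp} prove \eqref{goal}. The GOE is often normalized as $(1+1/N)^{1/2}V$. Rescaling $E'$ shows that this changes $\Phi$ by $O(L^k/N)$ on $\cG$, so the choice does not matter.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Define
\[
T_O(H):=\frac1{2b}\int_I\rd E'\ \E\sum_{j_1,\dots,j_k\ \mathrm{distinct}}O\big(N(\lambda_{j_1}-E'),\dots,N(\lambda_{j_k}-E')\big).
\]
After $O$ is rescaled by $\varrho(E)$, the expression in \eqref{univ} is $(1+O(1/N))(T_O(H)-T_O(V))$. Suppose $O$ is a product of smooth compactly supported functions of one variable. By inclusion--exclusion, $2b\,T_O$ is a finite linear combination of quantities of the form $\E\Phi$. Since $b\ge N^{-1/100}$, \eqref{goal} gives $T_O(H)-T_O(V)\to0$.

For general $O$, choose such a product $O_+\ge0$ that equals one on the support of $O$. Given $\varepsilon>0$, there is a polynomial $Q$ with $|O-QO_+|\le\varepsilon O_+$. The claim is already known for $QO_+$ and for $O_+$, so
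\[
\limsup_{N\to\infty}|T_O(H)-T_O(V)|\le2\varepsilon\limsup_{N\to\infty}T_{O_+}(V).
\]
The last limit is finite. Indeed, by \cite[Theorem 2]{APSSS}, the number $\mathcal N$ of GOE or GUE eigenvalues in any interval of length $a/N$ satisfies $\E\,\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\le(Ca)^k$. Let $\varepsilon\to0$.
\end{proof}

\section{Large deviation of the Green function}\label{sec:weak}

In this section and the next, $H$ belongs to either of the two classes. We use the notation
\[
g_i=G_{ii},\quad v_i=g_i-m,\quad\Lambda=\max_i|v_i|,\quad\Lambda_o=\max_{i\ne j}|G_{ij}|,
\]
\[
r=\min(1,\sqrt{\kappa+\eta}),\qquad\theta=\ell\,r^{-A}.
\]
Throughout the upper half plane,
\begin{equation}\label{msc}
-1/m=z+m,\qquad|m|\le1,\qquad\im m\le Cr,\qquad|1-m^2|\ge cr .
\end{equation}
The last two bounds follow from $(1/m-m)^2=z^2-4$ for $|z|\le4$, and from $|m|\le1/2$ for $|z|\ge4$.

\begin{lemma}\label{lem:stab}
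We have $\|(1-m^2S)^{-1}\|_{\infty\to\infty}\le\theta$.
\end{lemma}

\begin{proof}
Let $A=1$ and $w=(1-m^2S)u$. The averages of the coordinates satisfy $\langle w\rangle=(1-m^2)\langle u\rangle$. Since $s_{ij}\ge c_0/N$, we have $\|Su\|_\infty\le(1-c_0)\|u\|_\infty+c_0|\langle u\rangle|$. Hence $\|u\|_\infty\le\|w\|_\infty/c_0+|\langle u\rangle|\le C\|w\|_\infty/r$.

Let $A=2$ and $T=(1+m^2S)/2$, so that $\|T\|_{\infty\to\infty}\le1$. For $x\in[-1+\delta_-,0]$ we have $|1-m^2x|\ge\delta_-$. For $x\in[0,1]$ we have $|1-m^2|\le|1-m^2x|+1-x\le2|1-m^2x|$. By the parallelogram law, $|1+m^2x|^2\le4-cr^2$ on the spectrum of $S$, so $\|T\|_{2\to2}\le1-cr^2$. Therefore $(1-m^2S)^{-1}=\frac12\sum_{n\ge0}T^n$ has norm at most $\sum_n\min(1,\sqrt Ne^{-cr^2n})\le Cr^{-2}\log N$.
\end{proof}

Let $H^{(i)}$ be $H$ without its $i$-th row and column, and let $G^{(i)}$ be its resolvent. The Schur complement formulas read, for $j,k\ne i$,
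\begin{equation}\label{schur}
\frac1{g_i}=h_{ii}-z-\sum_{a,a'\ne i}h_{ia}G^{(i)}_{aa'}h_{a'i},\quad
G_{ij}=-g_i\sum_{a\ne i}h_{ia}G^{(i)}_{aj},\quad
G^{(i)}_{jk}=G_{jk}-\frac{G_{ji}G_{ik}}{g_i}.
\end{equation}
Define
\[
Y_i:=\sum_{j,k\ne i}h_{ij}G^{(i)}_{jk}h_{ki}-\sum_{j\ne i}s_{ij}G^{(i)}_{jj}-h_{ii},\qquad
R_i:=\frac1{g_i}\sum_js_{ij}G_{ji}G_{ij}.
\]
Then $\E[Y_i\,|\,H^{(i)}]=0$ and $\sum_{j\ne i}s_{ij}G^{(i)}_{jj}=(Sg)_i-R_i$. By \eqref{ward},
\begin{equation}\label{Ri}
|g_iR_i|\le\frac{\im g_i}{M\eta},\qquad|R_i|\le\frac1{M\eta}.
\end{equation}
Subtracting $-1/m=z+m$ from $-1/g_i=z+(Sg)_i+Y_i-R_i$ gives the self-consistent equation
\begin{equation}\label{sce1}
v_i=mg_i\big((Sv)_i+Y_i-R_i\big),
\end{equation}
or equivalently
\begin{equation}\label{sce2}
\big((1-m^2S)v\big)_i=m^2Y_i+mv_i\big((Sv)_i+Y_i\big)-mg_iR_i .
\end{equation}

\begin{lemma}\label{lem:lde}
There is an event $\Omega$ with $\P(\Omega^c)\le\exp(-\frac12(\log N)^4)$ on which all entries of $H$ are at most $\ell M^{-1/2}$ in modulus and, for all $i\ne j$, $|E|\le2N$ and $1/N\le\eta\le20$,
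\begin{align*}
|Y_i|&\le\frac{C\ell}{\sqrt M}+C\ell\Big(\frac1{M\eta}\sum_{k\ne i}s_{ik}\im G^{(i)}_{kk}\Big)^{1/2},\\
\Big|\sum_{k\ne i}h_{ik}G^{(i)}_{kj}\Big|&\le\frac{C\ell}{\sqrt M}+C\ell\Big(\frac{\im G^{(i)}_{jj}}{M\eta}\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
For martingale differences $D_k$ and $p\ge2$, Burkholder's inequality \cite{Bu} and Minkowski's inequality give $\|\sum D_k\|_p\le Cp(\sum\|D_k\|_p^2)^{1/2}$. With \eqref{mom} this yields, for deterministic coefficients and sums over indices different from $i$,
\begin{align*}
\Big\|\sum_kb_kh_{ik}\Big\|_p&\le Cp^{\alpha+1}\Big(\sum_ks_{ik}|b_k|^2\Big)^{1/2},\\
\Big\|\sum_{j,k}b_{jk}(h_{ij}h_{ki}-\delta_{jk}s_{ij})\Big\|_p&\le Cp^{2\alpha+2}\Big(\sum_{j,k}s_{ij}s_{ik}|b_{jk}|^2\Big)^{1/2}.
\end{align*}
For the second bound, treat $j=k$, $j>k$ and $j<k$ separately, and use the first bound for the inner sum in the last two cases. Now condition on $H^{(i)}$, take the coefficients from $G^{(i)}$, and estimate the right sides by $s_{ik}\le1/M$ and \eqref{ward}. Markov's inequality with $p=(\log N)^4$ shows that each claimed bound, including the one on the entries, fails with probability at most $Ce^{-p}$ for fixed $i,j,z$.

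When the entries are bounded by $\ell$, the left sides and the quantities under the square roots are $N^C$-Lipschitz in $z$. A union bound over a grid of polynomial size completes the proof, the term $M^{-1/2}$ absorbing the discretization error.
\end{proof}

Define the control parameter and the domain
\begin{gather*}
\Psi:=\ell^3\Big(\frac1{\sqrt M}+\sqrt{\frac{\im m}{M\eta}}+\frac\theta{M\eta}\Big),\\
\bD:=\big\{z:\ |E|\le2N,\ 0<\eta\le20,\ M\eta\,r^{4A-1}\ge\ell^{14}\big\}.
\end{gather*}
In $\bD$ we have $\eta\le Cr$ and $M\eta\ge r^{-2A-1}$. With \eqref{msc}, this gives
\begin{equation}\label{Psi}
\Psi\le C\ell^4\sqrt{\frac r{M\eta}}\le\frac C{\ell\theta^2}\qquad\text{in }\bD.
\end{equation}

\begin{theorem}\label{thm:weak}
On $\Omega$, for all $z\in\bD$ and all $i$,
\[
\Lambda\le5\theta\Psi,\qquad|Y_i|\le2\Psi,\qquad|g_iR_i|\le6\theta\Psi^2,\qquad\Lambda_o\le C\Psi .
\]
\end{theorem}

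\begin{proof}
By \eqref{Ri}, $\sum_{k\ne i}s_{ik}\im G^{(i)}_{kk}\le\im m+\Lambda+1/(M\eta)$. We insert this in Lemma \ref{lem:lde} and use
\begin{equation}\label{amgm}
C\ell\sqrt{\frac\Lambda{M\eta}}\le\frac\Lambda{8\theta}+\frac{C'\ell^2\theta}{M\eta}.
\end{equation}
Together with \eqref{Ri}, this gives
\begin{equation}\label{YR}
|Y_i|\le\frac\Lambda{8\theta}+\Psi,\qquad|g_iR_i|\le\Psi(\Psi+\Lambda).
\end{equation}
Suppose that $\Lambda\le1/(8\theta)$. Then the right side of \eqref{sce2} is at most
\[
2|Y_i|+\Lambda^2+\Psi\le\frac{3\Lambda}{8\theta}+3\Psi,
\]
and Lemma \ref{lem:stab} gives $\Lambda\le5\theta\Psi$. By \eqref{Psi}, $5\theta\Psi<1/(8\theta)$. So $\Lambda$ never takes a value in the nonempty interval $(5\theta\Psi,1/(8\theta)]$.

At $\eta=20$ we have $|m|,|g_i|\le1/20$, so \eqref{sce1}, \eqref{Ri} and \eqref{YR} give $\Lambda\le\Psi$. The vertical segment from any $z\in\bD$ up to height $20$ lies in $\bD$. By continuity, $\Lambda\le5\theta\Psi$ throughout $\bD$. The next two bounds now follow from \eqref{YR}.

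Finally, $|g_i|\le2$, so $|g_i|^2\im G^{(i)}_{jj}\le4(\im m+\Lambda)+2\Lambda_o^2$ by \eqref{schur}. The formula for $G_{ij}$ in \eqref{schur}, Lemma \ref{lem:lde} and \eqref{amgm} give $\Lambda_o\le C\Psi+C\ell(M\eta)^{-1/2}\Lambda_o$. The last term can be absorbed, since $M\eta\ge\ell^{14}$.
\end{proof}

\section{Local semicircle law}\label{sec:strong}

We now improve the bound on the average $m_N-m$. Let $\Theta:=\theta\Psi$ and
\[
\bD^*:=\big\{z:\ |E|\le N,\ 0<\eta\le10,\ M\eta\,r^{4A-1}\ge\ell^{15}\big\}.
\]

\begin{theorem}\label{thm:strong}
With very high probability, for all $z\in\bD^*$,
\[
|m_N-m|\le C\ell\Big(\frac{\Theta^2}r+\frac\Theta{\sqrt{N\eta r}}\Big).
\]
\end{theorem}

\begin{proof}
Fix $z\in\bD^*$ and put $F=\tr G-Nm$. Summing \eqref{sce2} over $i$ gives
\begin{equation}\label{sum}
(1-m^2)F=m^2\sum_iY_i+\cE,\qquad|\cE|\le CN\Theta^2\ \text{ on }\Omega,
\end{equation}
by Theorem \ref{thm:weak}. We compare $F$ with
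\[
F_i:=\tr G^{(i)}-Nm+m'/m,
\]
which depends only on $H^{(i)}$. By \eqref{schur}, $\tr G-\tr G^{(i)}=(G^2)_{ii}/g_i=g_i'/g_i$. Hence $F-F_i$ is the logarithmic derivative of $g_i/m$.

On the disc of radius $\eta/4$ around $z$, the quantities $\eta$, $r$ and, by Harnack's inequality, $\im m$ change by bounded factors. So the disc lies in $\bD$, and $\Theta$ changes by a bounded factor on it. By \eqref{sce1} and Theorem \ref{thm:weak}, on $\Omega$ we have $g_i/m=1+O(\Theta)$ in the disc, with $\Theta=o(1)$. Cauchy's estimate for $\log(g_i/m)$ gives
\begin{equation}\label{cauchy}
|F-F_i|\le C\Theta/\eta\qquad\text{on }\Omega .
\end{equation}

Let $p$ be the least even integer with $p\ge(\log N)^2$, and let $\varphi(w)=\bar w|w|^{p-2}$. Since $\E[Y_i\,|\,H^{(i)}]=0$, we have $\E\,Y_i\varphi(F_i)=0$. Multiplying \eqref{sum} by $\varphi(F)$ therefore gives
\[
(1-m^2)\,\E|F|^p=m^2\sum_i\E\,Y_i\big(\varphi(F)-\varphi(F_i)\big)+\E\,\cE\varphi(F).
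\]
The variables $F$ and $F_i$ are bounded by $N^C$, and so are $\|Y_i\|_2$ and $\|\cE\|_2$. So $\Omega^c$ contributes at most $N^{Cp}\P(\Omega^c)^{1/2}\le1/N$ to the right side. On $\Omega$ we use $|Y_i|\le2\Theta$, \eqref{cauchy} and
\[
|\varphi(F)-\varphi(F_i)|\le p\,|F-F_i|\,(|F|+|F-F_i|)^{p-2}.
\]
With $u=\|F\|_p$, the inequalities of H\"older and Minkowski yield
\begin{equation}\label{rec}
c\,r\,u^p\le Cp\,\frac{N\Theta^2}\eta\Big(u+\frac{C\Theta}\eta\Big)^{p-2}+CN\Theta^2u^{p-1}+\frac1N .
\end{equation}

Let $U=N\Theta^2/r+\Theta\sqrt{N/(\eta r)}$. Then $U\ge1$ and $U\ge\Theta/\eta$. Suppose that $u\ge KpU$ for a large constant $K$. Then $(u+C\Theta/\eta)^{p-2}\le3u^{p-2}$, and dividing \eqref{rec} by $ru^p$ gives
\[
c\le CpU^2/u^2+CU/u+1/u\le C/K,
\]
a contradiction. Thus $\|F\|_p\le KpU$, and Markov's inequality gives $\P(|F|>\ell U)\le e^{-p}$. This is the claim for fixed $z$. A union bound over a fine grid of polynomial size in $\bD^*$ extends it to all $z$, since $m_N-m$ is $2N^2$-Lipschitz and $U\ge1$ changes by a bounded factor between neighboring points.
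\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
For $|E|\le5$ and $\eta\le10$, the quantities $r^2$ and $\kappa+\eta$ are comparable. So the domain of the theorem lies in $\bD^*$ if $C_1$ is large. By \eqref{Psi}, $\Theta\le C\ell^5r^{1/2-A}(M\eta)^{-1/2}$. The bounds on the entries of $G$ now follow from Theorem \ref{thm:weak} and \eqref{Psi}. Since $M\le N$, Theorem \ref{thm:strong} gives
\begin{equation}\label{avg}
|m_N-m|\le\frac{C\ell^{11}}{M\eta\,r^{2A}}\qquad\text{in }\bD^*,
\end{equation}
which is the remaining bound.
\end{proof}

\section{Location of eigenvalues}\label{sec:loc}

It remains to prove Proposition \ref{prop:input}. Here $A=1$ and $M\ge c_0N$. We work on the intersection of $\Omega$ with the event of Theorem \ref{thm:strong}. For $E'\in J$ the point $E'+\ii L/N$ lies in $\bD$, so \eqref{bounded} follows from Theorem \ref{thm:weak} and \eqref{Psi}. For \eqref{location} we need two lemmas.

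\begin{lemma}\label{lem:norm}
We have $\|H\|\le2+N^{-1/10}$.
\end{lemma}

\begin{proof}
The bound on the entries in Lemma \ref{lem:lde} gives $\|H\|\le N$. Let $2+N^{-1/10}\le|E|\le N$ and $\eta=N^{-2/3}$. Then $r\ge N^{-1/20}$, so $z\in\bD^*$. Moreover $\im m\le\eta/\kappa^2\le N^{-7/15}$. Hence $\Psi\le C\ell^4N^{-17/60}$ and $\Theta\le C\ell^5N^{-7/30}$. Theorem \ref{thm:strong} gives
\[
\im m_N\le N^{-7/15}+C\ell^{11}\big(N^{-5/12}+N^{-3/8}\big)<N^{-1/3}=\frac1{N\eta}.
\]
An eigenvalue at $E$ would force $\im m_N\ge1/(N\eta)$.
\end{proof}

Let $n(x)=N^{-1}\#\{j:\lambda_j\le x\}$ and $n_{sc}(x)=\int_{-\infty}^x\varrho$.

\begin{lemma}\label{lem:W}
We have $W:=\int_\R|n-n_{sc}|\,\rd x\le\ell^{16}/N$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{all}
|m_N-m|\le\frac{C\ell^{15}}{N\eta\,r^2}\qquad\text{for all }|E|\le4,\ 0<\eta\le1 .
\end{equation}
In $\bD^*$ this follows from \eqref{avg}. Otherwise, choose $z_*=E+\ii\eta_*$ above $z$ with $M\eta_*r_*^3=\ell^{15}$, where $r_*=r(z_*)\ge r$. At $z_*$ we have $\Lambda\le1/\theta\le r_*$, and so $\im m_N+\im m\le Cr_*$. The Stieltjes transform $s$ of a positive measure satisfies $|s'|\le\im s/\eta$, and $\eta\im s$ is nondecreasing in $\eta$. Hence
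\[
|m_N(z)-m(z)|\le r_*+C\int_\eta^{\eta_*}\frac{\eta_*r_*}{y^2}\,\rd y\le\frac{C\eta_*r_*}\eta=\frac{C\ell^{15}}{M\eta\,r_*^2},
\]
which proves \eqref{all}.

By Lemma \ref{lem:norm}, $n-n_{sc}$ vanishes outside $[-3,3]$. Choose $f$ supported in $[-4,4]$, with Lipschitz constant at most $3$, such that $f'=\mathrm{sign}(n_{sc}-n)$ almost everywhere in $[-3,3]$. Then $W=\int f\,\rd(n-n_{sc})$. The extension $\tilde f(E+\ii\eta)=f(E)(1-|\eta|)_+$ has bounded $\bar\partial\tilde f$, so the Cauchy--Pompeiu formula gives
\[
W\le C\int_0^1\int_{-4}^4|m_N-m|\,\rd E\,\rd\eta .
\]
By \eqref{all}, the region $\eta\ge1/N$ contributes at most $C\ell^{15}(\log N)^2/N$. The rest contributes at most $C(\log N)/N$, because $\int_{-4}^4|\lambda-z|^{-1}\rd E\le C(1+|\log\eta|)$ for every real $\lambda$.
\end{proof}

\begin{proof}[Proof of \eqref{location}]
The normalized counting function $n_\gamma$ of the $\gamma_j$ differs from $n_{sc}$ by at most $1/N$, and only on $[-2,2]$. Hence
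\[
\sum_j|\lambda_j-\gamma_j|=N\int|n-n_\gamma|\,\rd x\le NW+4 .
\]
Let $\lambda_j^*$ be the point of $[-2,2]$ nearest to $\lambda_j$. For $x$ strictly between $\gamma_j$ and $\lambda_j^*$, the number $j/N=n_{sc}(\gamma_j)$ lies between $n(x)$ and $n_{sc}(x)$. So
\[
|n(x)-n_{sc}(x)|\ge|n_{sc}(x)-n_{sc}(\gamma_j)|\ge c|x-\gamma_j|^{3/2}.
\]
Integrating gives $|\lambda_j^*-\gamma_j|\le CW^{2/5}$. By Lemmas \ref{lem:norm} and \ref{lem:W},
\[
\sum_j(\lambda_j-\gamma_j)^2\le\big(N^{-1/10}+CW^{2/5}\big)(NW+4)\le N^{-1/12}.\qedhere
\]
\end{proof}

This completes the proof of Proposition \ref{prop:input}, and with it that of Theorem \ref{thm:univ}.

\end{document}
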